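# A one-step proof of the Smale–Enciso embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso proved that any vector field on a compact part of the hyperplane $u_1+\dots+u_n=0$ extends to a strongly cooperative system in which every solution off the hyperplane converges to one of two equilibria. We prove the full theorem by writing down one formula and checking it directly. We also give a short proof of Enciso's application to reaction–diffusion systems.

## 1. The theorem and its history

For $u\in\mathbb R^n$ write

$$
S(u)=u_1+\dots+u_n,\qquad \bar u=S(u)/n,\qquad \mathbf 1=(1,\dots,1).
$$

Let $H=S^{-1}(0)$, and let $\Pi u=u-\bar u\,\mathbf 1$ be the orthogonal projection onto $H$.

Smale [5] showed that competitive systems can have arbitrary dynamics on an invariant set of codimension one. Reversing time gives the same conclusion for cooperative systems [2, §3.5], but produces unbounded solutions. Enciso [1, Theorem 1] removed this defect by proving the following theorem, for $k=2$ and for some $P>0$.

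**Theorem 1.** *Let $1\le k\le\infty$, let $g:H\to H$ be $C^k$, and let $R\subseteq H$ be compact. For every sufficiently large $P>0$ there is a $C^k$ map $f:\mathbb R^n\to\mathbb R^n$ with the following properties.*

1. *$\partial f_i/\partial u_j>0$ on $\mathbb R^n$ whenever $i\ne j$.*
2. *$f=g$ on $R$.*
3. *Every solution of $\dot u=f(u)$ exists and is bounded for $t\ge0$, and $H$ is invariant. A solution converges to $P\mathbf 1$ if $S(u(0))>0$, and to $-P\mathbf 1$ if $S(u(0))<0$.*
4. *If $g(u)\cdot u<0$ on $H\setminus R$, then the zeros of $f$ are exactly the zeros of $g$ and $\pm P\mathbf 1$.*

Enciso's proof is the only earlier one I know. Other variants of Smale's construction concern generalized competitive and cooperative systems [3] and discrete systems [4].

**What is new.** The contribution is the proof in Section 2. The proof in [1] first constructs and analyzes an auxiliary cooperative system with a disc of equilibria, and then rescales and perturbs it. We show that this auxiliary system is unnecessary. Our proof needs no lemma and uses only calculus and elementary facts about ordinary differential equations. It also allows $P$ to be any number above an explicit threshold. Section 3 compares the two proofs, and Section 4 treats the application.

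## 2. Proof of Theorem 1

Take any smooth, compactly supported $\chi:\mathbb R^n\to[0,1]$ with $\chi=1$ on $R$, and put

$$
B(u)=\chi(u)\,\bigl(g(\Pi u)+\Pi u\bigr).
$$

The map $B$ is $C^k$, has compact support, and takes values in $H$. Choose $r,L>0$ such that $|\bar u|\le r$ on $\operatorname{supp}B$ and $|\partial B_i/\partial u_j|\le L$ on $\mathbb R^n$ for all $i,j$. For any $P>\max\{r,\ nL\cosh^2 r\}$, define

$$
\boxed{\,f(u)=-u+\sigma(\bar u)\,\mathbf 1+B(u),\qquad \sigma(s)=\frac{P\tanh s}{\tanh P}.\,}
$$

**Property 1.** For $i\neq j$,

$$
\frac{\partial f_i}{\partial u_j}
=\frac{\sigma'(\bar u)}{n}+\frac{\partial B_i}{\partial u_j}
\ \ge\ \frac{P}{n\cosh^2\bar u}+\frac{\partial B_i}{\partial u_j}.
$$

Off $\operatorname{supp}B$ the last term vanishes, so the right side is positive. On $\operatorname{supp}B$ the right side is at least $P/(n\cosh^2r)-L>0$.

**Property 2.** On $H$ we have $\bar u=0$ and $\Pi u=u$, so

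$$
f(u)=\chi(u)\,g(u)-(1-\chi(u))\,u\qquad(u\in H). \tag{$*$}
$$

In particular, $f=g$ on $R$.

**Property 3.** There is a constant $C$ with $|f(u)+u|\le C$ on $\mathbb R^n$. Variation of constants gives $|u(t)|\le|u(0)|+C$, so solutions exist and are bounded for $t\ge0$.

Since $B$ takes values in $H$, the mean $s(t)=\bar u(t)$ satisfies

$$
\dot s=\sigma(s)-s.
$$

The right side is odd, vanishes at $0$ and $P$, and is strictly concave on $[0,\infty)$. It is therefore positive on $(0,P)$ and negative on $(P,\infty)$. Hence $s\equiv0$ if $s(0)=0$, and otherwise $s(t)\to\pm P$, with the sign of $s(0)$.

In the latter case $|s(t)|>r$ for all large $t$, because $P>r$. For these $t$ we have $B(u(t))=0$, and so $\frac{d}{dt}\Pi u=-\Pi u$. Thus $\Pi u\to0$ and $u=s\mathbf 1+\Pi u\to\pm P\mathbf 1$.

**Property 4.** The points $\pm P\mathbf 1$ are zeros of $f$, and by Property 3 there are no others off $H$. On $R$ we have $f=g$. Finally, let $u\in H\setminus R$. Then $g(u)\cdot u<0$, so $g(u)\ne0$ and $u\ne0$. By $(*)$, the number $f(u)\cdot u$ is a convex combination of the negative numbers $g(u)\cdot u$ and $-|u|^2$. Hence $f(u)\neq0$. ∎

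## 3. Comparison with the earlier proof

Several ingredients above are inherited. Dominating the derivative of an arbitrary field by a term that depends only on $S(u)$ is Smale's idea. The extension $g\circ\Pi$, the separate equations for $\bar u$ and $\Pi u$, and the inner product test for Property 4 all appear in [1].

Enciso's vector field has the form

$$
f=QM+(1-\theta)\,g\circ\Pi,\qquad M(u)=-\theta(u)\,\Pi u+\gamma(S(u))\,\mathbf 1 .
$$

To obtain $f=g$ on $R$, he makes the auxiliary field $M$ vanish there, switching off its damping with the cutoff $\theta$. The derivatives of $\theta$ may destroy cooperativity, so $\gamma$ is given a large slope $J$ near $0$. The function $\gamma$ must also have exactly three zeros and satisfy $\gamma'\ge-1/(2n)$. Once $M$ has been analyzed, the data are rescaled into its disc of equilibria, and a second large constant $Q$ absorbs the derivatives of the term containing $g$.

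We leave the damping $-u$ on everywhere and cancel it on $R$ by **inserting $g+\mathrm{id}$ in place of $g$**. The large parameter then appears only in a term that vanishes on $H$, so $B$ can be fixed before that parameter is chosen. Increasing $P$ both makes the system cooperative and moves the two attractors outside the support of $B$.

| | Proof in [1] | Section 2 |
|---|---|---|
| Preliminary result | A system with a disc of equilibria (Proposition 1) | None |
| Cutoff | Prescribed sets $\{\theta=0\}$ and $\{\theta=1\}$ | Any bump function equal to $1$ on $R$ |
| Scalar nonlinearity | Built to satisfy three conditions | A multiple of $\tanh$ |
| Large parameters | $J$, then $Q$ | Only the $P$ of the statement |
| Rescalings | Two | None |
| Checks of cooperativity and convergence | For $M$, then for $f$ | For $f$ only |

Remark 1 of [1] notes that taking $\theta\equiv1$ gives a simpler bistable system, of the same type as ours with $B=0$. That system has no disc of equilibria and is not used there for the embedding. The cancellation above shows that a system of this type suffices.

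## 4. The reaction–diffusion application

This section is not needed for Theorem 1. It uses $(*)$ to reprove the second result of [1]. The original argument builds a planar field with a three-term partition of unity and applies the Poincaré–Bendixson theorem. We use a quadratic field and a Lyapunov function. As in [1], we have $n=3$ and the steady states we construct take values in $H$.

**Theorem 2** (Enciso [1, Theorem 2]). *There is a smooth $f:\mathbb R^3\to\mathbb R^3$, with $\partial f_i/\partial u_j>0$ everywhere for $i\ne j$, such that:*

- *every solution of $\dot u=f(u)$ converges to one of three equilibria;*
- *the set of nonconstant steady states of $u_t=u_{xx}+f(u)$ on $(-\pi/2,\pi/2)$, with Neumann boundary conditions, has the cardinality of the continuum.*

*Proof.* Use the linear coordinates $(y,z)=(u_1,u_2)$ on $H$, and define

$$
g(y,z)=(y,\ 2-4y^2),\qquad
\phi_\lambda(x)=(\sin x,\ -\lambda-\sin^2x)\quad(4\le\lambda\le5).
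$$

Differentiation gives $\phi_\lambda'(\pm\pi/2)=0$ and $\phi_\lambda''+g(\phi_\lambda)=0$. Let

$$
R=\{\phi_\lambda(x):4\le\lambda\le5,\ |x|\le\pi/2\},\qquad q=u_2+4u_1^2=z+4y^2.
$$

The set $R$ is compact, and $q(\phi_\lambda(x))=3\sin^2x-\lambda\le-1$. We can therefore construct $f$ as in Section 2 with $\chi$ supported in $\{q\le-1/2\}$.

Since $f=g$ on $R$, the $\phi_\lambda$ are distinct nonconstant steady states. There are only continuum many continuous maps from an interval to $\mathbb R^3$, so the cardinality is as claimed.

By Theorem 1, the off-diagonal derivatives of $f$ are positive, all solutions of $\dot u=f(u)$ are bounded, and those off $H$ converge to $\pm P\mathbf 1$. It remains to show that every solution in $H$ converges to $0$.

On the part of $H$ where $q>-1/2$, equation $(*)$ gives $\dot u=-u$, and hence $\dot q=-z-8y^2\le-q$. In particular $\dot q<0$ wherever $q>0$, so the closed set $D=H\cap\{q\le0\}$ is forward invariant. A solution in $H$ that never enters $D$ satisfies $\dot u=-u$ and tends to $0$.

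On $D$, equation $(*)$ shows that $V=z+2y^2$ satisfies

$$
\dot V=2\chi-(1-\chi)\,q\ \ge\ 0,
$$

with equality only where $q=0$. We now apply LaSalle's invariance argument. Along a solution in $D$, the function $V$ is monotone and bounded, so it is constant on the $\omega$-limit set. That set is invariant, so $\dot V=0$ and hence $q=0$ on it. Thus $q(u(t))\to0$. It follows that $\dot u=-u$ for all large $t$, and $u(t)\to0$. ∎
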